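\documentclass{article}

\usepackage{amsthm,amssymb,amsfonts}
\usepackage{natbib,amsmath}

\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\p}{{\boldsymbol{\pi}}}
\newcommand{\m}{\boldsymbol{\mu}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\blind}{\textup{\textsc{stochastic-blind-policy}}}
\newcommand{\etrinv}{\textup{\textsc{etr-inv}}}
\newcommand{\sqrtsum}{\textup{\textsc{sqrt-sum}}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{On the Exact and Approximate Complexity of\\ Stochastic Blind Controllers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that optimizing a stochastic blind controller is complete for the existential theory of the reals (\ER) even when the Markov decision process is a disjoint union of two-state switches. In such a process the transition matrices are commuting symmetric permutation matrices and all costs are $0$ or $1$. The result holds at every fixed discount factor, and for strict as well as non-strict thresholds. It strengthens the NP-hardness theorem of Vlassis, Littman and Barber, and the later \ER-hardness results for unrestricted models. We also show that dropping either hypothesis of their tractable case leads to \ER-completeness. Turning to approximation, for costs in $[0,1]$ and effective horizon $H$, telling optimal cost at most $\e$ from optimal cost at least $1-\e$ is NP-hard, and W[1]-hard in $H$. On the positive side, randomizing over $O(H^2/\e)$ actions always suffices for error $\e$. This bound is tight, and it gives an approximation scheme for each fixed discount factor.

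{\bf Keywords:} Partially observable Markov decision process, stochastic controller, existential theory of the reals, sum-of-ratios problem, hardness of approximation, parameterized complexity.
\end{abstract}

\section{Introduction}

In a partially observable Markov decision process (POMDP), an agent chooses actions without seeing the state \citep{Kaelbling98}. Optimization over all policies is undecidable \citep{Madani99}, so one often searches among controllers with little or no memory. The simplest randomized controller is \emph{blind}: at every step it draws an action from one fixed distribution. Lower bounds for blind controllers carry over to memoryless controllers and to controllers with a prescribed number of nodes, since both classes contain them as a special case.

\citet{Vlassis12} proved that deciding whether a blind controller can meet a target discounted cost is NP-hard, \sqrtsum-hard, and in PSPACE. They gave a polynomial algorithm for a class of symmetric processes, and they asked about the complexity of approximation. We go through these topics in turn, stating what is known and what this article adds.

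\paragraph{Exact Optimization in General Models}
The relevant class is \ER, the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities has a real solution. It contains NP and \sqrtsum, and it lies in PSPACE \citep{Canny88}. Recent preprints place it in the counting hierarchy \citep{OpenAI26a,Meiburg26}. The closest earlier work is by \citet{Junges21}, building on \citet{Chonev19}. They proved \ER-completeness of reachability with a non-strict threshold in parametric Markov chains, and hence for bounded-memory POMDP controllers. For strict thresholds in such chains they obtained NP-hardness. \citet{Asadi24} showed that memoryless reachability in a POMDP reduces to the blind case, and \citet{Bovy26} proved \ER-completeness for worst-case objectives over several environments. In view of this work, we do not claim \ER-completeness for \emph{unrestricted} discounted processes as new.

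\paragraph{Exact Optimization in Symmetric Models}
The reduction of Junges et al.\ writes each monomial of a polynomial as a path, along which probabilities multiply. Our main result, Theorem~\ref{thm:main}, needs no such paths. It gives \ER-completeness, for both kinds of threshold and every fixed discount factor, when the states come in isolated pairs and each action either swaps a pair or leaves it alone. The components cannot be smaller: if no state can be left, the cost is linear in the controller. The tractable case of Vlassis et al.\ assumes symmetric transitions, and costs that are a negative multiple of the starting distribution. Theorems~\ref{thm:main} and~\ref{thm:home} show that under either assumption alone the problem is as hard as in general.

\paragraph{Sums of Ratios}
Minimizing a sum of ratios of linear functions is known to be NP-hard \citep{Freund01}. The core of our proof, Proposition~\ref{prop:core}, shows that it is \ER-hard, already over a simplex and with numerators $\pm1$. The main new ingredient is a signed sum of ten reciprocals of affine functions that is nonnegative near the origin and vanishes there exactly on a parabola.

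\paragraph{Approximate Optimization}
\citet{Lusena01} proved nonapproximability for deterministic POMDP policies, and \citet{Asadi24} proved that it is NP-complete to decide whether memoryless policies can reach a target with probability arbitrarily close to one. We study the discounted blind problem in terms of the effective horizon $H$ and the additive error $\e$. It is solvable in polynomial time when both are fixed, with an exponent $O(H^2/\e)$ that comes from a tight bound on the support of near-optimal controllers (Theorems~\ref{thm:sparse} and~\ref{thm:tight}). Unless $\mathrm{FPT}=\mathrm{W[1]}$, the exponent must grow with each of $H$ and $1/\e$ when the other is fixed (Section~\ref{sec:clique}).

\section{MDPs, blind controllers, and switches}

A Markov decision process (MDP) has $n$ states, $k$ actions, transition probabilities $p(\bar s|s,a)$, costs $c_{sa}$, a starting distribution $\m$, and a discount factor $\g\in(0,1)$. All data are rational. The \emph{effective horizon} is $H=1/(1-\g)$. A blind controller is a probability vector $\p=(\pi_a)$, from which the actions $a_0,a_1,\ldots$ are drawn independently. Its cost is
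\begin{equation}\label{eq:J}
 J(\p)=(1-\g)\sum_{t\ge0}\g^t\,\E\,c_{s_ta_t}=\sum_{s,a}x_s\pi_ac_{sa},
\end{equation}
where the occupancy vector $(x_s)$ is the unique solution of
\begin{equation}\label{eq:occ}
 x_{\bar s}=(1-\g)\mu_{\bar s}+\g\sum_{s,a}p(\bar s|s,a)\,\pi_ax_s\qquad\text{for all }\bar s .
\end{equation}
We write $J^*$ for the minimum of $J$. If all costs lie in $[0,1]$, so does $J$.

\begin{definition}[Switch MDP]
The states of a switch MDP form $m$ disjoint pairs. Pair $j$ consists of a state of cost $0$ and a state of cost $1$, one of which is its start state. The actions in a set $S_j$ exchange the two states of pair $j$, and all other actions leave them in place. The distribution $\m$ is uniform on the $m$ start states.
\end{definition}

The transition matrices of a switch MDP are symmetric permutation matrices, and they commute. Its cost function has a closed form. For a vector $u$ indexed by actions, write $u(S)=\sum_{a\in S}u_a$. Let $\sigma_j=1$ if pair $j$ starts in its state of cost $1$, and $\sigma_j=-1$ otherwise. Given that the process starts in pair $j$, its expected cost at time $t$ is $\frac12+\frac{\sigma_j}{2}(1-2\p(S_j))^t$. Summing the geometric series gives
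\begin{equation}\label{eq:switch}
 J(\p)=\frac12+\frac1{2m}\sum_{j=1}^m\frac{\sigma_j}{1+\theta\,\p(S_j)},
 \qquad \theta=\frac{2\g}{1-\g}.
\end{equation}
If all signs are negative then $J$ is concave, and we are in the tractable case of \citet{Vlassis12}, up to a shift of the costs. If all signs are positive then $J$ is convex. The next section treats mixed signs.

\section{\ER-completeness result}

\begin{definition}[The \blind\ problem]
The input is a discounted MDP and a rational number $r$, and the question is whether $J^*\le r$. The strict version asks whether $J^*<r$.
\end{definition}

\begin{theorem}\label{thm:main}
For every fixed rational $\g\in(0,1)$, the \blind\ problem and its strict version are \ER-complete on switch MDPs with discount factor $\g$. In fact, it is \ER-hard to distinguish $J^*<r$ from $J^*>r$.
\end{theorem}

In particular, the restricted problem is still NP-hard and \sqrtsum-hard, and it lies in NP if and only if $\mathrm{NP}=\ER$.

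We reduce from \etrinv. An instance is a set of equations of the forms $x=1$, $x+y=z$ and $xy=1$, and the question is whether they have a solution with all variables in $[\frac12,2]$. This problem is \ER-complete \citep{Abrahamsen22}. We first rewrite the instance with linear equations and squarings. Each equation is then enforced by a penalty built from the reciprocals that appear in~\eqref{eq:switch}.

Squaring is the difficult part, because each reciprocal is constant along hyperplanes while the penalty has to vanish on a curve. For $a,b\in\{0,\ldots,4\}$ let $w_{ab}=(-1)^{a+b}\binom4a\binom4b(a-b)^4$, that is,
\[
 (w_{ab})=\begin{pmatrix}
 0&-4&96&-324&256\\
 -4&0&-24&256&-324\\
 96&-24&0&-24&96\\
 -324&256&-24&0&-4\\
 256&-324&96&-4&0
 \end{pmatrix}.
\]
We will use $W:=\sum|w_{ab}|=2816$ and $\sum|w_{ab}|(ab)^3=178176$. Define
\[
 Q(x,y)=\sum_{a,b=0}^4\frac{w_{ab}}{1+(a+b)x+ab\,y}.
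\]

\begin{lemma}\label{lem:parabola}
Let $x,y\in[0,\frac1{100}]$. Then $Q(x,y)\ge(y-x^2)^2$, and $Q(x,y)=0$ if $y=x^2$.
\end{lemma}
\begin{proof}
Let $D(s)=\prod_{a=1}^4(1+as)$. For a polynomial $f$ of degree at most $4$, Lagrange interpolation at the nodes $0,\ldots,4$, evaluated at $-1/s$, gives
\[
 \sum_{a=0}^4(-1)^a\binom4a\frac{f(a)}{1+as}=\frac{24\,s^4f(-1/s)}{D(s)} .
\]
Applying this to $(a-b)^4$, once in $a$ and once in $b$, we get the identity of rational functions
\begin{equation}\label{eq:K}
 K(s,t):=\sum_{a,b}\frac{w_{ab}}{(1+as)(1+bt)}=\frac{576\,(s-t)^4}{D(s)D(t)} .
\end{equation}
Put $A_{ab}=(1+ax)(1+bx)$. Differentiating the sum in~\eqref{eq:K} shows that
\[
 K_l:=\sum_{a,b}\frac{w_{ab}(ab)^l}{A_{ab}^{\,l+1}}
 =\frac1{(l!)^2}\,\partial_s^l\partial_t^lK(s,t)\Big|_{s=t=x}.
\]
The factor $(s-t)^4$ forces $K_0=K_1=0$. For $l=2$, the only surviving term is the one in which all four derivatives fall on that factor. Hence $K_2=576\cdot24/(4D(x)^2)=3456/D(x)^2$.

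Let $\eta=y-x^2$. The denominators in $Q$ equal $A_{ab}+ab\,\eta$. Expanding each reciprocal to second order in $\eta$, with its exact remainder, gives
\[
 Q(x,y)=K_0-K_1\eta+K_2\eta^2-\eta^3\sum_{a,b}\frac{w_{ab}(ab)^3}{A_{ab}^3\,(A_{ab}+ab\,\eta)} .
\]
This is zero when $\eta=0$. All denominators are at least $1$, and we have $|\eta|\le\frac1{100}$ and $D(x)^2\le\frac54$. Therefore $Q\ge(2764-1782)\eta^2\ge\eta^2$.
\end{proof}

For linear equations we use a two-term form of the convexity argument in the \sqrtsum\ reduction of \citet{Vlassis12}. Fix a rational $\theta>0$, and let $U$ be the set of vectors $u\ge0$, indexed by actions, whose entries sum to $\theta$. For a set $S$ of actions with complement $S^c$, and a number $d$, define
\[
 \Lambda_{S,d}(u)=\frac{2+\theta}{4}\left(\frac{(1+d)^2}{1+u(S)}+\frac{(1+\theta-d)^2}{1+u(S^c)}-(2+\theta)\right).
\]

\begin{lemma}\label{lem:linear}
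Let $u\in U$. Then $\Lambda_{S,d}(u)\ge(u(S)-d)^2$, and $\Lambda_{S,d}(u)=0$ if $u(S)=d$.
\end{lemma}
\begin{proof}
Let $X=1+u(S)$ and $Y=1+u(S^c)$, so that $X+Y=2+\theta$. Apply the identity $X_0^2/X=(X-X_0)^2/X+2X_0-X$ to both fractions. The expression in parentheses becomes $(u(S)-d)^2(1/X+1/Y)$, and $1/X+1/Y\ge4/(2+\theta)$.
\end{proof}

Lemma~\ref{lem:parabola} applies only to small numbers, so the variables must be scaled down. Rescalings of this kind are standard \citep{Abrahamsen19}. We also need a quantitative form of infeasibility, for which we use the following bound of \citet{Jeronimo10}. Suppose that an integer polynomial in $N$ variables has degree $d$, has coefficients of bit size at most $\tau$, and is positive on $\{z\ge0:\sum_iz_i\le1\}$. Then its minimum on that set is at least
\begin{equation}\label{eq:JP}
 2^{-(\tau+1)d^{N+1}}\,d^{-(N+1)d^{N+1}} .
\end{equation}

\begin{lemma}\label{lem:normal}
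There is an absolute integer constant $C$ with the following property. Given an instance of \etrinv, one can compute integers $N_0,M_0$ of linear magnitude. Then, for any integer $B\ge\max(200,M_0)$ and $\beta=1/B$, one can compute in polynomial time a system of $M_0$ equations in $N_0$ variables, each of the form
\[
 z_j=z_i^2\quad(i\ne j)\qquad\text{or}\qquad\sum_{i\in I}z_i-\sum_{i\in I'}z_i=d .
\]
Here $I$ and $I'$ are disjoint, $|I|+|I'|\le3$, and $d\in[0,\beta]$ is an integer multiple of $\beta^2/8$. Moreover:
\begin{enumerate}
\item[(a)] If the instance is solvable, the system has a solution in $[0,\beta]^{N_0}$.
\item[(b)] If it is not, every $z\ge0$ with $\sum_iz_i\le1$ violates some equation by at least $4\beta^{2^{CN_0}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta=\beta/4$. Represent each variable $x$ by $X=\delta x$, and enforce its range by $X-X'=\delta/2$ and $X+X''=2\delta$, with fresh variables $X',X''$. The equations $x=1$ and $x+y=z$ become $X=\delta$ and $X+Y-Z=0$. The equation $xy=1$ is equivalent to $(X+Y)^2-(X^2+Y^2)=2\delta^2$. We express this with five fresh variables, standing for $X+Y$, the three squares, and $X^2+Y^2$. If a variable would occur twice in an equation, we replace one occurrence by a fresh variable that is set equal to it. The nonnegative solutions of the system correspond exactly to the solutions of the instance, and all their coordinates are at most $\beta$. This proves~(a).

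For (b), multiply the residual of each equation by $8B^2$, and let $P$ be the sum of the squares of the results. This is an integer polynomial of degree at most $4$ with coefficients of bit size $O(\log B)$, and it is positive for all $z\ge0$. By~\eqref{eq:JP}, $P\ge B^{-2^{O(N_0)}}$ on the simplex. Some squared residual is at least $P/(64M_0B^4)$, and the claim follows because $M_0\le B$.
\end{proof}

We now combine the three lemmas. Two further devices are needed. Coefficients such as $a+b$ and $ab$ are simulated by twelve copies of each variable, and averaging over the copies cancels the first-order gain from making them unequal. The strict threshold is handled by subtracting a doubly exponentially small quantity, produced by repeated squaring; this is a known technique \citep[see][]{Schaefer24}.

\begin{proposition}\label{prop:core}
Fix a rational $\theta>0$. From an instance of \etrinv\ one can compute in polynomial time a set of actions, subsets $S_1,\ldots,S_m$ of it, signs $\sigma_1,\ldots,\sigma_m\in\{\pm1\}$, and a rational $r_0$, such that
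\[
 \min_{u\in U}\ \sum_{j=1}^m\frac{\sigma_j}{1+u(S_j)}
\]
is less than $r_0$ if the instance is solvable, and greater than $r_0$ if it is not.
\end{proposition}
\begin{proof}
Take the system of Lemma~\ref{lem:normal} and let $L=CN_0+1$. Append new variables $t_0,\ldots,t_L$ and the equations $t_{l+1}=t_l^2$ for $0\le l<L$. Name all the variables $z_1,\ldots,z_N$, with $z_N=t_L$, and let $M$ be the total number of squaring equations. Neither $N$ nor $M$ depends on $B$, so we may set
\[
 B=\lceil\max(200,\,M_0,\,2N,\,12N/\theta)\rceil,\qquad\beta=1/B .
\]

\emph{Construction.} For each $i\le N$ there are twelve actions $(i,\nu)$, with $\nu\in\mathbb Z_{12}$, and one action $\bar\imath$. There is also one idle action. We define four kinds of terms.

First, let $R=\sum_{i,\nu}\Lambda_{\{(i,\nu),\,\bar\imath\},\,\beta}$. This term asks that all copies of variable $i$ equal $\beta-u_{\bar\imath}$.

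Second, for each linear equation with data $I,I',d$, take $\Lambda_{S,\,d+|I'|\beta}$ with $S=\{(i,0):i\in I\}\cup\{\bar\imath:i\in I'\}$. Let $T$ be the sum of these terms.

Third, consider an equation $z_j=z_i^2$. For $a\ne b$ in $\{0,\ldots,4\}$ and $\nu\in\mathbb Z_{12}$, let
\[
 S_{ab\nu}=\{(i,\nu+l):1\le l\le a+b\}\cup\{(j,\nu+l):1\le l\le ab\}.
\]
Since $a+b\le7$ and $ab\le12$, the listed actions are distinct, and there are at most $19$ of them. Put
\[
 Q_{ij}(u)=\frac1{12}\sum_{\nu}\sum_{a\ne b}\frac{w_{ab}}{1+u(S_{ab\nu})}.
\]

Fourth, with $s=u_{(N,0)}$ and $s'=u_{(N,1)}$, let
\[
 G=1-\frac1{1+s}-\frac1{1+s'}+\frac1{1+s+s'}
  =\frac{ss'(2+s+s')}{(1+s)(1+s')(1+s+s')}.
\]
Then $0\le G\le\min(1,2ss')$, and $G>0$ whenever $ss'>0$.

Summing over all $M$ squaring equations, define
\[
 F=(1+MWB^2)\,R+T+\sum Q_{ij}.
\]
The function $F-\beta^2G$ is a constant plus polynomially many rational multiples of reciprocals $1/(1+u(S))$. As $\theta$ is fixed, the multipliers have polynomially bounded magnitude and a common denominator that is $O(B^4)$. Clear this denominator, and repeat each reciprocal as often as the absolute value of its multiplier. This writes a positive multiple of $F-\beta^2G$ as $\sum_{j=1}^m\sigma_j/(1+u(S_j))-r_0$, with $m$ polynomially bounded. Since $U$ is compact, it suffices to show that $F-\beta^2G$ is negative somewhere on $U$ in the solvable case, and positive everywhere on $U$ otherwise.

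\emph{Solvable instances.} Take a solution $z\in[0,\beta]^N$ with $t_0=\beta$, so that $z_N>0$. Set $u_{(i,\nu)}=z_i$ and $u_{\bar\imath}=\beta-z_i$. These entries sum to at most $12N\beta\le\theta$, and the idle action takes the remainder. Lemma~\ref{lem:linear} gives $R=T=0$, and Lemma~\ref{lem:parabola} gives $Q_{ij}(u)=Q(z_i,z_j)=0$. Thus $F=0$, while $G>0$.

\emph{Unsolvable instances.} Suppose, for a contradiction, that $F\le\beta^2G$ at some $u\in U$. In particular $F\le\beta^2$. Define
\[
 z_i=\frac1{12}\sum_\nu u_{(i,\nu)},\qquad
 E=\sum_{i,\nu}\big(u_{(i,\nu)}+u_{\bar\imath}-\beta\big)^2 .
\]
By Lemma~\ref{lem:linear}, $R\ge E$ and $T\ge0$. If $E>\beta^2$, then $Q_{ij}\ge-W\ge-WB^2E$ for every squaring equation, so $F\ge E>\beta^2$, which is impossible. Hence $E\le\beta^2$. It follows that every $u_{(i,\nu)}$, and so every $z_i$, is at most $2\beta\le\frac1{100}$. A mean minimizes the sum of squared deviations, so
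\begin{equation}\label{eq:dev}
 \sum_{i,\nu}\big(u_{(i,\nu)}-z_i\big)^2\le E,
 \qquad\text{and also}\qquad |z_i+u_{\bar\imath}-\beta|\le\sqrt E .
\end{equation}

Fix a squaring equation $z_j=z_i^2$ and a pair $a\ne b$. The numbers $v_\nu=u(S_{ab\nu})$ have mean $v=(a+b)z_i+ab\,z_j$. By~\eqref{eq:dev} and the Cauchy--Schwarz inequality, $(v_\nu-v)^2\le19E$. In the identity
\begin{equation}\label{eq:taylor}
 \frac1{1+v_\nu}=\frac1{1+v}-\frac{v_\nu-v}{(1+v)^2}+\frac{(v_\nu-v)^2}{(1+v)^2(1+v_\nu)},
\end{equation}
the middle term averages to zero over $\nu$. Therefore $|Q_{ij}(u)-Q(z_i,z_j)|\le19WE$, and Lemma~\ref{lem:parabola} gives $Q_{ij}(u)\ge(z_j-z_i^2)^2-19WE$. Since $19\le B^2$, we conclude that
\begin{equation}\label{eq:e}
 F\ \ge\ E+T+\sum(z_j-z_i^2)^2\ =:\ e^2,\qquad\text{where } 0\le e\le\beta .
\end{equation}

The vector $z$ violates each squaring equation by at most $e$. For a linear equation with its set $S$, Lemma~\ref{lem:linear} gives $|u(S)-d-|I'|\beta|\le e$. By~\eqref{eq:dev}, passing from $u$ to $z$ changes this residual by at most $3e$. So $z$ violates no equation by more than $4e$. Also $\sum_iz_i\le2N\beta\le1$, so Lemma~\ref{lem:normal}(b) yields
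\begin{equation}\label{eq:elow}
 e\ge\beta^{2^{L-1}}>0 .
\end{equation}

Now consider the coordinates $t_0,\ldots,t_L$ of $z$. We claim that $t_l\le\frac12(4\beta)^{2^l}+2e$. This holds for $l=0$ because $t_0\le2\beta$. The inductive step is
\[
 t_{l+1}\le t_l^2+e\le\tfrac12(4\beta)^{2^{l+1}}+8e^2+e,
\]
together with $8e\le1$. Since $4\beta\le\sqrt\beta$, the claim and~\eqref{eq:elow} give $z_N=t_L\le3e$. By~\eqref{eq:dev} we get $s,s'\le4e$, and so
\[
 \beta^2G\le32\beta^2e^2<e^2\le F .
\]
This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both versions of the problem lie in \ER, since \eqref{eq:J} and \eqref{eq:occ} express them as existential sentences in $\p$ and $(x_s)$. For hardness, apply Proposition~\ref{prop:core} with $\theta=2\g/(1-\g)$, and build the switch MDP with sets $S_j$ and signs $\sigma_j$. As $\p$ ranges over all controllers, $u=\theta\p$ ranges over $U$. Let $r=\frac12+\frac{r_0}{2m}$. By~\eqref{eq:switch}, $J^*<r$ if the instance is solvable, and $J^*>r$ if it is not.
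\end{proof}

Theorem~\ref{thm:main} keeps the first hypothesis of the tractable case of \citet{Vlassis12}, namely symmetry. The same proposition applies if we keep only the second.

\begin{theorem}\label{thm:home}
For every fixed rational $\g\in(0,1)$, the \blind\ problem and its strict version are \ER-complete on MDPs with a single start state and costs $c_{sa}=-\mu_s$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:core} with $\theta=\g/(2-\g)$, and let $u=\theta\p$. The MDP has a start state $h$, an absorbing sink, and states $1,\ldots,m$. From $h$, every action leads to state $j$ with probability $\lambda$ if $\sigma_j=1$, and with probability $\lambda/\theta$ if $\sigma_j=-1$. The number $\lambda$ is chosen so that these probabilities sum to one.

In state $j$, a first exit is taken with probability $\frac12$. Otherwise a second exit is taken if the action lies in $S_j$, and the process stays in $j$ if it does not. Discounted from the time of arrival in $j$, the probabilities of the two exits are, respectively,
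\[
 \frac{\g}{2-\g+\g\p(S_j)}=\frac{\theta}{1+u(S_j)}
 \qquad\text{and}\qquad
 \frac{\g\p(S_j)}{2-\g+\g\p(S_j)}=1-\frac1{1+u(S_j)} .
\]
If $\sigma_j=-1$, the first exit leads to $h$ and the second to the sink. If $\sigma_j=1$, the destinations are reversed. Let $\tau$ be the time of the first return to $h$, with $\g^\infty=0$, and let $m_+$ be the number of positive signs. Then
\[
 \psi:=\E\,\g^\tau=\g\lambda\Big(m_+-\sum_{j=1}^m\frac{\sigma_j}{1+u(S_j)}\Big),
 \qquad J(\p)=-\frac{1-\g}{1-\psi}.
\]
Put $\psi_0=\g\lambda(m_+-r_0)$. The maximum of $\psi$ is greater than $\psi_0$ for solvable instances, and less than $\psi_0$ for the others. If $\psi_0\ge1$, the instance is unsolvable and we take $r=-2$. Otherwise we take $r=-(1-\g)/(1-\psi_0)$. Since $J\ge-1$ and $J$ is strictly decreasing in $\psi$, the reduction is correct.
\end{proof}

\section{Connection to the CLIQUE problem}\label{sec:clique}

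The margins in the previous section can be extremely small, so those results leave room for good approximation algorithms. We now show that, when the horizon is part of the input, even the crudest approximation is hard. From here on, all costs lie in $[0,1]$. The reduction lets a blind controller act in a state-dependent way by making the process wait for a relevant action, an idea that \citet{Asadi24} use for reachability. The point here is that the horizon depends only on the size of the clique.

\begin{theorem}\label{thm:gap}
Fix a rational $\e\in(0,\frac12)$. Distinguishing $J^*\le\e$ from $J^*\ge1-\e$ is NP-hard, and it is W[1]-hard with parameter $H$. This holds for deterministic MDPs with one start state and state costs in $\{0,1\}$.
\end{theorem}
\begin{proof}
We reduce from \textsc{multicolored-clique}. The input is a graph whose vertices are partitioned into $j\ge2$ classes $V_1,\ldots,V_j$, and the question is whether some clique meets every class. This problem is NP-hard, and W[1]-hard with parameter $j$ \citep{Fellows09}.

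The actions are the vertices. The MDP runs $\ell=\lceil\ln(1/\e)\rceil$ rounds, and each round performs one test for every pair $i<i'$. A test waits until an action $v\in V_i$ is played, and stores $v$ in the state. It then waits for an action $v'\in V_{i'}$. If $v$ and $v'$ are adjacent, the next test begins. If they are not, the process enters an absorbing failure state. Passing the last test leads to an absorbing goal state of cost $0$, and every other state has cost $1$. The number of states is polynomial. We set $H=\lceil\ell j^3/\e\rceil$. If $\tau$ is the time at which the goal is reached, then $J(\p)=1-\E\,\g^\tau$.

Suppose that the clique exists, and let $\p$ be uniform on it. Every test is passed, and each wait takes $j$ steps on average. Hence $J(\p)\le(1-\g)\,\E\tau\le\ell j^3/H\le\e$.

Suppose that it does not exist, and let $\p$ be any controller. If some class has probability zero, the goal is never reached. Otherwise, draw one vertex from each class independently, according to $\p$ conditioned on that class. Let $f_{ii'}$ be the probability that the vertices drawn from $V_i$ and $V_{i'}$ are not adjacent. Some pair is always nonadjacent, so $\sum_{i<i'}f_{ii'}\ge1$. The tests use independent draws, and the test for $i<i'$ fails with probability $f_{ii'}$. The goal is therefore reached with probability $\prod_{i<i'}(1-f_{ii'})^\ell\le\exp(-\ell)\le\e$, which gives $J(\p)\ge1-\e$.
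\end{proof}

The corresponding statement for fixed $\g$ and parameter $1/\e$ needs only a small change to the reduction of \citet{Vlassis12}. Let a graph have adjacency matrix $\mathbf G$ and independence number $\alpha$. Use one state and one action per vertex, let action $a$ always lead to state $a$, and set $c_{sa}=(\mathbf G+\mathbf I)_{sa}$. Start in an extra state of cost zero. Then $J(\p)=\g\,\p^\top(\mathbf G+\mathbf I)\p$, whose minimum is $\g/\alpha$ by the theorem of \citet{Motzkin65}. An estimate of $J^*$ within $\g/(3j^2)$ decides whether $\alpha\ge j$, which is W[1]-hard with parameter $j$ \citep{Downey95}.

\section{A tractable case}

The remaining case, in which both the horizon and the error are fixed, can be solved in polynomial time. The proof uses the sampling argument known for polynomials of fixed degree over the simplex \citep{Nesterov03,deKlerk06}, applied directly to the discounted series.

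\begin{theorem}\label{thm:sparse}
For every integer $q\ge1$, some controller whose probabilities are multiples of $1/q$ has cost at most $J^*+\g H^2/q$. In a switch MDP, the bound improves to $J^*+\g H/(4q)$.
\end{theorem}
\begin{proof}
Draw actions $b_1,\ldots,b_q$ independently from an optimal controller $\p$, and let $\hat\p$ be their empirical distribution. Running $\hat\p$ means playing $b_{i_0},b_{i_1},\ldots$ for independent uniform indices $i_0,i_1,\ldots$. Conditioned on $i_0,\ldots,i_t$ being distinct, the first $t+1$ actions are independent draws from $\p$. The indices fail to be distinct with probability at most $\binom{t+1}2/q$. As the costs lie in $[0,1]$,
\[
 \E\,J(\hat\p)\le J^*+(1-\g)\sum_{t\ge0}\g^t\binom{t+1}{2}\frac1q=J^*+\frac{\g H^2}{q}.
\]
Some outcome of $\hat\p$ is no worse than the expectation.

For a switch MDP, let $v=\theta\p(S_j)$ and $\hat v=\theta\hat\p(S_j)$. Then $\hat v$ has mean $v$ and variance at most $\theta v/q$. By~\eqref{eq:taylor}, the expectation of $1/(1+\hat v)$ differs from $1/(1+v)$ by at most $\theta v/(q(1+v)^2)\le\theta/(4q)$. By~\eqref{eq:switch}, $\E\,J(\hat\p)\le J^*+\theta/(8q)$, and $\theta=2\g H$.
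\end{proof}

There are at most $k^q$ such controllers, and each is evaluated by solving the linear system~\eqref{eq:occ}. With $q=\lceil\g H^2/\e\rceil$, we find a controller within $\e$ of optimal after $k^q$ evaluations. In particular, the \ER-complete problem of Theorem~\ref{thm:main} has an additive polynomial-time approximation scheme. For general MDPs, the bound on the number of actions used is optimal up to a constant factor, in both parameters at once.

\begin{theorem}\label{thm:tight}
Let $\g\ge\frac12$ and $0<\e\le\frac1{2400}$. There is a deterministic MDP with state costs in $\{0,1\}$ in which every controller of cost at most $J^*+\e$ uses more than $H^2/(400\e)$ actions.
\end{theorem}
\begin{proof}
Let $q=\lfloor H^2/(400\e)\rfloor$, so that $q\ge5H^2$. The MDP has $2q$ actions. Its state records the set of actions played so far, at cost $0$, until some action is repeated. It then enters an absorbing state of cost $1$.

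Let $P_t(q)=\prod_{i=0}^{t-1}(1-i/q)$. By Maclaurin's inequality, $t$ independent draws from a distribution on at most $q$ actions are distinct with probability at most $P_t(q)$. For the uniform distribution on all actions, this probability is $P_t(2q)\ge P_t(q)$. So every controller $\p$ that uses at most $q$ actions satisfies
\[
 J(\p)-J^*\ge(1-\g)\sum_{t\ge0}\g^t\big(P_t(2q)-P_t(q)\big),
\]
and all terms of the sum are nonnegative.

Consider an integer $t\in[H,3H]$. Since $H\ge2$, we have $t\le q$ and $H^2/4\le\binom t2\le q$. Put $y=\binom t2/(2q)\le\frac12$. Then $1-y\le P_t(2q)\le\exp(-y)\le1-y/2$. Also $P_t(q)\le P_t(2q)^2$, by comparing the factors. Hence
\[
 P_t(2q)-P_t(q)\ge P_t(2q)\big(1-P_t(2q)\big)\ge\frac y4\ge\frac{H^2}{32q}.
\]
These values of $t$ have total weight at least $\g^{H+1}-\g^{3H}=\g^H(\g-\g^{2H})$. This exceeds $\frac1{12}$, because $\g\ge\frac12$ and $\frac14\le\g^H\le\exp(-1)$. Thus $J(\p)-J^*\ge H^2/(384q)>\e$.
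\end{proof}

\section{Conclusions}

Exact optimization of a stochastic blind controller is \ER-complete on isolated two-state switches, at every fixed discount factor and for both kinds of threshold. Neither hypothesis of the known tractable case makes the problem any easier when taken alone. Additive approximation takes polynomial time when the horizon and the error are both fixed, and it is W[1]-hard in either one when the other is fixed.

Theorem~\ref{thm:tight} limits the sparsity of controllers and not the running time of algorithms, so we have not shown that the exponent $H^2/\e$ is optimal. Such bounds are usually derived from the Exponential Time Hypothesis. We have not used that hypothesis, since a refutation has been announced \citep{OpenAI26b}. Our proof also leaves open whether Theorem~\ref{thm:main} holds when each switch responds to only a bounded number of actions, as the penalties of Lemma~\ref{lem:linear} use large sets.

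\small
\begin{thebibliography}{99}

\bibitem[Abrahamsen et~al.(2022)]{Abrahamsen22}
Abrahamsen, M., Adamaszek, A., and Miltzow, T. (2022). The art gallery problem is \ER-complete. \emph{Journal of the ACM}, 69(1).

\bibitem[Abrahamsen and Miltzow(2019)]{Abrahamsen19}
Abrahamsen, M. and Miltzow, T. (2019). Dynamic toolbox for ETRINV. arXiv:1912.08674.

\bibitem[Asadi et~al.(2024)]{Asadi24}
Asadi, A., Chatterjee, K., Saona, R., and Shafiee, A. (2024). Limit-sure reachability for small memory policies in POMDPs is NP-complete. arXiv:2412.00941.

\bibitem[Bovy et~al.(2026)]{Bovy26}
Bovy, E.~M., Probine, C., Suilen, M., Topcu, U., and Jansen, N. (2026). On the complexity gap between POMDPs and multi-environment POMDPs. arXiv:2610.15010.

\bibitem[Canny(1988)]{Canny88}
Canny, J. (1988). Some algebraic and geometric computations in PSPACE. In \emph{Proc.\ STOC}.

\bibitem[Chonev(2019)]{Chonev19}
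Chonev, V. (2019). Reachability in augmented interval Markov chains. In \emph{Proc.\ Reachability Problems}.

\bibitem[de~Klerk et~al.(2006)]{deKlerk06}
de~Klerk, E., Laurent, M., and Parrilo, P.~A. (2006). A PTAS for the minimization of polynomials of fixed degree over the simplex. \emph{Theoretical Computer Science}, 361.

\bibitem[Downey and Fellows(1995)]{Downey95}
Downey, R.~G. and Fellows, M.~R. (1995). Fixed-parameter tractability and completeness II: On completeness for W[1]. \emph{Theoretical Computer Science}, 141.

\bibitem[Fellows et~al.(2009)]{Fellows09}
Fellows, M.~R., Hermelin, D., Rosamond, F., and Vialette, S. (2009). On the parameterized complexity of multiple-interval graph problems. \emph{Theoretical Computer Science}, 410.

\bibitem[Freund and Jarre(2001)]{Freund01}
Freund, R.~W. and Jarre, F. (2001). Solving the sum-of-ratios problem by an interior-point method. \emph{Journal of Global Optimization}, 19.

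\bibitem[Jeronimo and Perrucci(2010)]{Jeronimo10}
Jeronimo, G. and Perrucci, D. (2010). On the minimum of a positive polynomial over the standard simplex. \emph{Journal of Symbolic Computation}, 45(4).

\bibitem[Junges et~al.(2021)]{Junges21}
Junges, S., Katoen, J.-P., P\'erez, G.~A., and Winkler, T. (2021). The complexity of reachability in parametric Markov decision processes. \emph{Journal of Computer and System Sciences}, 119.

\bibitem[Kaelbling et~al.(1998)]{Kaelbling98}
Kaelbling, L.~P., Littman, M.~L., and Cassandra, A.~R. (1998). Planning and acting in partially observable stochastic domains. \emph{Artificial Intelligence}, 101.

\bibitem[Lusena et~al.(2001)]{Lusena01}
Lusena, C., Goldsmith, J., and Mundhenk, M. (2001). Nonapproximability results for partially observable Markov decision processes. \emph{Journal of Artificial Intelligence Research}, 14.

\bibitem[Madani et~al.(1999)]{Madani99}
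Madani, O., Hanks, S., and Condon, A. (1999). On the undecidability of probabilistic planning and infinite-horizon partially observable Markov decision problems. In \emph{Proc.\ AAAI}.

\bibitem[Meiburg(2026)]{Meiburg26}
Meiburg, A. (2026). $\ER\subseteq\mathsf{CH}$. arXiv:2610.10514.

\bibitem[Motzkin and Straus(1965)]{Motzkin65}
Motzkin, T.~S. and Straus, E.~G. (1965). Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canadian Journal of Mathematics}, 17.

\bibitem[Nesterov(2003)]{Nesterov03}
Nesterov, Y. (2003). Random walk in a simplex and quadratic optimization over convex polytopes. CORE Discussion Paper.

\bibitem[OpenAI(2026a)]{OpenAI26a}
OpenAI (2026a). Existential--universal real sentences in the counting hierarchy. Preprint, github.com/openai/math.

\bibitem[OpenAI(2026b)]{OpenAI26b}
OpenAI (2026b). The Exponential Time Hypothesis is false. Preprint, github.com/openai/math.

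\bibitem[Schaefer and \v{S}tefankovi\v{c}(2024)]{Schaefer24}
Schaefer, M. and \v{S}tefankovi\v{c}, D. (2024). Beyond the existential theory of the reals. \emph{Theory of Computing Systems}, 68. arXiv:2210.00571.

\bibitem[Vlassis et~al.(2012)]{Vlassis12}
Vlassis, N., Littman, M.~L., and Barber, D. (2012). On the computational complexity of stochastic controller optimization in POMDPs. \emph{ACM Transactions on Computation Theory}, 4(4).

\end{thebibliography}

\end{document}
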